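\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\begin{document}
\title[Long time growth of transported Gaussian measures]{Sharp long time growth of Gaussian measures transported by BBM flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gaussian measures of arbitrary regularity $s$ are quasi-invariant under the BBM flows. It has been hoped that their densities obey bounds leading to a growth rate of Sobolev norms independent of $s$. We prove lower bounds which go against this hope. For the equation with dispersion $\gamma\in(1,2]$ and data with a Gaussian mean value, the logarithm of the $L^p$ norm of the density is exactly of order $t^{4s/(3(\gamma-1))}$, for every $1<p<\infty$. For the classical BBM equation and data with zero mean and arbitrarily small energy, it is at least $t^{s-O(1)}$ when $s$ is large. We also give quasi-invariant Gaussian measures for which Sobolev norms grow almost surely with an exponent proportional to $s$.
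\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
By an argument of Bourgain \cite{B94}, an invariant measure of Gaussian type gives strong long time bounds on almost every solution of a Hamiltonian PDE. For a non-integrable equation, such measures are only known at a few low regularities. Tzvetkov \cite{Tz} discovered that, for the BBM equations, Gaussian measures of arbitrarily high regularity $s$ are still quasi-invariant. This property has since been proved or disproved for many models (see e.g. \cite{GOTW,ST,CT,Coe}). At low regularity, it has also been used to construct global solutions \cite{FT}.

One of the aims of \cite{Tz} was to learn something new about smooth solutions for large times. The density bounds obtained there only give a growth $t^{O(s)}$ of the Sobolev norms, which also follows from deterministic estimates. It is observed in \cite[Remark~7.4]{Tz} that a bound $e^{Ct}$ on the density would give the growth $t^{1/2}$, whatever the value of $s$. The best bound known at present is due to Merino \cite{Me}. It has the form $\exp(Ct^{4s/(3(\gamma-1))})$, where $\gamma$ is the order of the dispersion, and the problem of finding exponents independent of $s$ is raised again in \cite{Me}.

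In this paper we prove lower bounds. They show that the dependence on $s$ comes from the dynamics and not from the method of proof.

\subsection{The model}
Throughout the paper $1<\gamma\leq 2$. We study the real solutions of
\begin{equation}\label{BBM}
\partial_t u+\partial_t|D_x|^\gamma u+\partial_x u+\partial_x(u^2)=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The classical equation of \cite{BBM} corresponds to $\gamma=2$. The flow $\Phi(t)$ of \eqref{BBM} is globally defined on $H^\sigma(\T)$ for $\sigma\geq\gamma/2$. It preserves the mean value and the energy
$$
E(u)=\sum_{n\in\Z}(1+|n|^\gamma)|\hat u(n)|^2 .
$$
In terms of $w=u+\frac12$, the equation reads
\begin{equation}\label{EW}
\partial_t w=J(w^2),\qquad J=-(1+|D_x|^\gamma)^{-1}\partial_x .
\end{equation}
For $\gamma=2$ this is the equal width equation of \cite{MMC}. If $w(t,x)$ solves \eqref{EW}, then so does $-w(t,-x)$. In particular, \eqref{EW} preserves odd functions.

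\subsection{Statement of the results}
Let $s>3$ be a real number and set $\langle n\rangle=\max(1,|n|)$. Consider the random series
$$
\varphi_s(x)=\sum_{n\in\Z}\frac{g_n}{\langle n\rangle^{s+\gamma/2}}\,e^{inx}.
$$
Here $g_0$ is a standard real Gaussian, the $g_n$ with $n\geq1$ are standard complex Gaussians, these variables are independent, and $g_{-n}=\overline{g_n}$. We deal with three measures.
\begin{itemize}
\item $\mu_s$ is the law of $\varphi_s-g_0$. This is the measure of \cite{Tz,Me}.
\item $\bar\mu_s$ is the law of $\varphi_s$. Up to an inessential change of the weights, this is the measure of Genovese, Luc\`a and Tzvetkov \cite{GLT}.
\item $\nu_s$ is the law of $-\frac12+\frac12(\varphi_s(x)-\varphi_s(-x))$.
\end{itemize}
If $\mu$ is one of them and $r>0$, we denote by $\mu^r$ its restriction to the invariant set $\{E\leq r\}$. We begin with the upper bound.

\begin{proposition}\label{upper}
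Let $\mu\in\{\mu_s,\bar\mu_s,\nu_s\}$, $r>0$ and $1<p<\infty$. The image of $\mu^r$ under $\Phi(t)$ has a density $f_t$ with respect to $\mu^r$, and
$$
\|f_t\|_{L^p(\mu^r)}\leq \exp\Big(C(1+|t|)^{\frac{4s}{3(\gamma-1)}}\Big).
$$
In particular, $\mu$ is quasi-invariant under $\Phi(t)$.
\end{proposition}

For $\mu=\mu_s$ this is essentially \cite[Theorem~1.1]{Me}. Our first main result is that for $\bar\mu_s$ the exponent is exact.

\begin{theorem}\label{sharp}
Let $1<\gamma\leq2$, $s>3$, $r>1/4$ and $1<p<\infty$. There exist $c,C>0$ such that for all large $|t|$,
$$
c\,|t|^{\frac{4s}{3(\gamma-1)}}\leq \log\|f_t\|_{L^p(\bar\mu_s^r)}\leq C\,|t|^{\frac{4s}{3(\gamma-1)}} .
$$
\end{theorem}

The condition $r>1/4$ means that $\{E\leq r\}$ is a neighborhood of the constant solution $-\frac12$, at which the linearized flow is trivial. The proof takes place near this solution, so it says nothing about data with zero mean. Our second main result treats such data by a different mechanism.

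\begin{theorem}\label{zero}
Let $\gamma=2$ and $r>0$. There is a constant $K_0$, depending only on $r$, with the following property. For every $1<p<\infty$ there is $s_0$ such that for every $s\geq s_0$ and all large $|t|$,
$$
|t|^{s-K_0}\leq \log\|f_t\|_{L^p(\mu_s^r)}\leq C|t|^{\frac{4s}{3}} .
$$
\end{theorem}

In \cite{Tz,Me} the density bounds are written as
\begin{equation}\label{sets}
\mu^r(\Phi(t)(A))\leq C_p(t)\,\mu^r(A)^{1-\frac1p}\quad\text{for all Borel sets }A .
\end{equation}
We prove both lower bounds for the best constant $C_p(t)$ in \eqref{sets}. Hence the bound proposed in \cite[Remark~7.4]{Tz} is false for the BBM equation. It remains false if it is weakened to \eqref{sets} with a fixed $p$ and with $C_p(t)=\exp(C_s(1+|t|)^{K})$, where $K$ is independent of $s$.

For the third measure, the almost sure conclusion that one hoped to draw from such a bound is itself false.

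\begin{theorem}\label{growth}
Let $1<\gamma\leq 2$ and $\sigma>\gamma+\frac32$. Let $u_0\in H^\sigma$ be such that $u_0+\frac12$ is odd and not identically zero. Then for all large $|t|$,
\begin{equation}\label{twosided}
c\,|t|^{\frac{2\sigma-\gamma}{5}}\leq\|\Phi(t)(u_0)\|_{H^\sigma}\leq C\,|t|^{\frac{2\sigma-\gamma}{3(\gamma-1)}} .
\end{equation}
In particular, if $\gamma+\frac32<\sigma<s+\frac{\gamma-1}2$, then \eqref{twosided} holds almost surely for the quasi-invariant Gaussian measure $\nu_s$.
\end{theorem}

For example, the solution of the classical BBM equation with datum $-\frac12+\sin x$ has an $H^\sigma$ norm between $c\,t^{2(\sigma-1)/5}$ and $C\,t^{2(\sigma-1)/3}$, for every $\sigma>7/2$.

\subsection{Comparison with previous results}
The papers closest to this one are \cite{Tz,GLT,Me}. They contain upper bounds only, among them the one in \eqref{twosided} for data with zero mean \cite[Section~3]{Me}. We do not know of an earlier lower bound for the growth in time of these densities. The existence of unbounded Sobolev orbits is a question of Bourgain \cite{B00}. For other equations we refer to \cite{CKSTT} for finite growth, to \cite{GG,Th} for integrable models, and to the recent preprints \cite{Ch1,Ch2}.

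Theorems~\ref{sharp} and \ref{growth} rest on an inequality which is valid for all solutions of \eqref{EW}. It says that small scales are created at a definite rate as long as $w(t,0)$ stays small. We obtain it by integrating a Hamilton--Jacobi inequality along paths, as in the Harnack inequality of Li and Yau \cite{LY}. For odd solutions, $w(t,0)$ vanishes. This use of a symmetry is familiar in fluid mechanics \cite{KS}, and odd solutions of the equal width equation on the line appear in \cite{EHS}.

Odd functions form a null set for the law of $\varphi_s$. Moreover, if one controls the even part up to time $t$ by the Gronwall lemma, one gets an event of doubly exponentially small probability, which is useless here. We show instead, with the Borsuk--Ulam theorem, that $w(\cdot,0)$ stays small up to time $t$ with probability at least $\exp(-Ct^{5/2})$. No stability of odd solutions is needed. The passage from topology to measure is in the spirit of Gromov's waist inequality \cite{Gr}, but our argument is elementary.

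For Theorem~\ref{zero}, we construct a small time periodic solution whose time average is not constant in $x$. This average refracts short waves, and it multiplies a frequency $N$ by a fixed factor in a time of order $N^2$. Transport in frequency by the resonant average of a periodic potential is a known mechanism for linear equations (see e.g. \cite{Ma}). The periodic solution may be unstable. We deal with this by a theorem of Pontryagin on indefinite forms.

\subsection{Organization of the paper}
Section~2 collects general facts, and Proposition~\ref{upper} is proved in Section~3. Section~4 contains the Harnack inequality, from which we deduce Theorem~\ref{growth} in Section~5. The topological argument is given in Section~6, and the proof of Theorem~\ref{sharp} is completed in Section~7. Sections~8--10 contain the proof of Theorem~\ref{zero}. They do not use Sections~4--7.

\subsection{Notation}
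Integrals over $\T$ are taken with respect to $dx/2\pi$, and $(\cdot,\cdot)$ is the $L^2$ scalar product. We write $D=-i\partial_x$ and
$$
\|f\|_\sigma^2=\sum_{n\in\Z}\langle n\rangle^{2\sigma}|\hat f(n)|^2,\qquad \|f\|_E^2=E(f),\qquad b_n(f)=\frac1\pi\int_{-\pi}^{\pi}f(x)\sin(nx)\,dx .
$$
The elements of $H^\sigma$ may have any mean value. The projector on the frequencies $|n|\leq N$ is denoted by $\pi_N$. The symmetry $u(t,x)\mapsto u(-t,-x)$ preserves the equation, the energy and the three measures. We therefore consider only positive times.

\section{General properties of the flow and of the measures}
\subsection{The flow}
For $\sigma\geq\gamma/2$, the space $H^\sigma$ is an algebra on which $J$ is bounded. Thus \eqref{EW} is an ordinary differential equation in $H^\sigma$. Its solutions are global, by the conservation of $E$ and the bound $\|w^2\|_\sigma\lesssim\|w\|_E\|w\|_\sigma$. We refer to \cite[Section~2]{Tz}, where the mean value plays no role. Let $\Psi(t)$ be the flow of \eqref{EW}. For $w_0,w_0'$ in a fixed ball of $H^{\gamma/2}$, the equation and the Gronwall lemma give
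\begin{equation}\label{lip}
\|\partial_t\Psi(t)(w_0)\|_{L^\infty}\leq C,\qquad
\|\Psi(t)(w_0)-\Psi(t)(w_0')\|_E\leq e^{Ct}\|w_0-w_0'\|_E .
\end{equation}

Let $\Psi_N(t)$ be the flow of
\begin{equation}\label{EWN}
\partial_tw=J\pi_N((\pi_Nw)^2),
\end{equation}
and set $\Phi_N(t)(u)=\Psi_N(t)(u+\frac12)-\frac12$. These flows preserve the mean value, the energy and the modes $|n|>N$. If $w$ and $w_N$ solve \eqref{EW} and \eqref{EWN} with the same datum, then
$$
\|\partial_t(w-w_N)\|_E\lesssim\|w-w_N\|_E+\|(1-\pi_N)w\|_E+\|(1-\pi_N)(w^2)\|_E .
$$
By the Gronwall lemma and dominated convergence, $\Phi_N(t)(u)\to\Phi(t)(u)$ in $H^{\gamma/2}$ for every $u\in H^{\gamma/2}$.

\subsection{The measures}
\begin{lemma}\label{gauss}
{\rm (i)} Let $\mu\in\{\mu_s,\bar\mu_s\}$ and let $h\in C^\infty(\T)$, with zero mean if $\mu=\mu_s$. For every Borel set $A$,
$$
\mu(A+h)\geq\mu(A)^2\exp(-\|h\|_{s+\gamma/2}^2).
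$$
{\rm (ii)} For $0<\delta\leq1$ we have $\PP(\|\varphi_s\|_E\leq\delta)\geq e^{-C/\delta}$. The same bound holds for $\varphi_s-g_0$ and for the even and the odd part of $\varphi_s$.
\end{lemma}
\begin{proof}
By the Cameron--Martin formula, the density of $\mu(\cdot-h)$ with respect to $\mu$ has $L^2(\mu)$ norm $\exp(\frac12\|h\|^2_{s+\gamma/2})$. So (i) is the Cauchy--Schwarz inequality.

For (ii), we use $E(\varphi_s)\leq2\sum\langle n\rangle^{-2s}|g_n|^2$. Let $M=\lceil C\delta^{-1/2}\rceil$ with $C$ large. By the Markov inequality, the terms with $|n|>M$ contribute at most $\delta^2/2$ with probability at least $1/2$. The other terms contribute at most $\delta^2/2$ if $|g_n|\leq c\delta$ for $0\leq n\leq M$. This independent event has probability at least $(c'\delta^2)^{M+1}$, and (ii) follows for $\varphi_s$. The other three functions have smaller energy.
\end{proof}

Our lower bounds will come from the following remark. If $A\subset\{E\leq r\}$ and $\Phi(T)(A)\subset B$, then by the H\"older inequality
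\begin{equation}\label{dual}
\mu(A)\leq\mu^r(\Phi(-T)(B))\leq\|f_T\|_{L^p(\mu^r)}\,\mu^r(B)^{1-\frac1p}.
\end{equation}

\section{An energy estimate and the upper bounds}
We include a short proof of Proposition~\ref{upper} which covers the three measures. The strategy is that of \cite{Tz,Me}, and the last step goes back to Cruzeiro \cite{Cr}.

Let $w$ solve \eqref{EWN} and set $S(w)=\sum_{n=1}^Nn^{2s+\gamma}|\hat w(n)|^2$. After symmetrization,
$$
\frac{dS}{dt}=\frac i3\sum_{\substack{n_1+n_2+n_3=0\\|n_j|\leq N}}\big(h(n_1)+h(n_2)+h(n_3)\big)\hat w(n_1)\hat w(n_2)\hat w(n_3),
$$
where $h(\xi)=\xi|\xi|^{2s+\gamma}/(1+|\xi|^\gamma)$. The function $h$ is odd and $|h'(\xi)|\lesssim|\xi|^{2s}$. If $|n_1|\geq|n_2|\geq|n_3|$, then $|n_1|\leq2|n_2|$ and the symbol is $O(|n_3||n_2|^{2s})$. Using $2|\hat w(n_1)\hat w(n_2)|\leq|\hat w(n_1)|^2+|\hat w(n_2)|^2$, we get
\begin{equation}\label{energy}
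\Big|\frac{dS}{dt}\Big|\lesssim\sum_{n\geq1}n^{2s}|\hat w(n)|^2A_n,\qquad
A_n=\sum_{k=1}^nk|\hat w(k)|\lesssim n^{\frac{3-\gamma}2}\|w\|_E .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{upper}]
For each of the three measures, the modes $1\leq n\leq N$ are independent of the other modes. They have a density proportional to $e^{-S}$ on the finite dimensional space that they span. For $\mu_s$ and $\bar\mu_s$, the vector field \eqref{EWN} is divergence free on this space. For $\nu_s$, its divergence in the coordinates $b_n$ is $\sum_{2n\leq N}n(1+n^\gamma)^{-1}b_{2n}=O(\|w\|_E)$. Let $q_N$ be $dS/dt$ minus the divergence. It is bounded on $\{E\leq r\}$ for fixed $N$. By the Liouville formula, the density $f_t^N$ of the image of $\mu^r$ under $\Phi_N(t)$ satisfies
\begin{equation}\label{liouville}
f^N_t(\Phi_N(t)(u))=\exp\int_0^tq_N(\Phi_N(t')(u))\,dt' .
\end{equation}

For dyadic $L\geq1$, set
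$$
X_L=\sum_{L\leq n<2L}n^{2s+\gamma}|\hat u(n)|^2,\qquad Z=\sum_L(X_L-2L)_+ .
$$
The $X_L$ are independent and $\int e^{X_L/2}d\mu\leq2^L$. Hence
$$
\int e^{Z/2}d\mu\leq\prod_L(1+(2/e)^L)<\infty .
$$
On $\{E\leq r\}$ we have $X_L\leq2L+\min(Z,CL^{2s})$. We also have
$$
A_n\lesssim\sum_LL^{\frac32-s-\frac\gamma2}X_L^{1/2}\lesssim(1+Z)^{1/2}.
$$
Let $\alpha=3(\gamma-1)/(4s)$, which is less than $\frac12$. Then \eqref{energy} gives, uniformly in $N$,
$$
|q_N|\lesssim(1+Z)^{\frac12}\sum_LL^{1-\gamma}+\sum_LL^{-\frac32(\gamma-1)}\min(Z,L^{2s})\lesssim(1+Z)^{1-\alpha}.
$$
By the Young inequality, $\int e^{\lambda|q_N|}d\mu^r\leq\exp(C(1+\lambda)^{1/\alpha})$ for all $\lambda\geq0$.

Let $\Theta=\sup_{0\leq t\leq T}\|f^N_t\|_{L^p(\mu^r)}$, which is finite. For $0<t\leq T$, we apply \eqref{liouville} and the Jensen and H\"older inequalities:
$$
\int(f_t^N)^pd\mu^r\leq\frac1t\int_0^t\!\!\int e^{(p-1)T|q_N|}f^N_{t'}\,d\mu^rdt'\leq\Theta\Big(\int e^{pT|q_N|}d\mu^r\Big)^{1-\frac1p}.
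$$
Therefore $\Theta\leq\exp(C(1+T)^{1/\alpha})$. Letting $N\to\infty$, we obtain for every bounded continuous function $G$ on $H^{\gamma/2}$
$$
\Big|\int G(\Phi(T)(u))\,d\mu^r(u)\Big|\leq\exp(C(1+T)^{1/\alpha})\,\|G\|_{L^{p/(p-1)}(\mu^r)} .
$$
The existence of $f_T$ and its bound follow by duality. We get the quasi-invariance of $\mu$ by letting $r\to\infty$.
\end{proof}

The upper bound in \eqref{twosided} also follows from \eqref{energy}, applied with $N=\infty$ and with $s$ replaced by $\sigma-\gamma/2$. Indeed, interpolation with the energy gives $|dS/dt|\lesssim S^{1-\alpha}$, where now $\alpha=3(\gamma-1)/(4\sigma-2\gamma)$.

\section{A Harnack inequality}
Let $\phi(x)=\frac2\pi(1+x^2)^{-2}$ and $\phi_y(x)=y^{-1}\phi(x/y)$. For $\xi\geq0$,
$$
k(\xi):=\int_\R\phi(x)\cos(\xi x)\,dx=(1+\xi)e^{-\xi},\qquad0\leq1-k(\xi)\leq\min(1,\xi^2).
$$
For $0<y\leq1$, we define a continuous linear form on $H^2$ by
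\begin{equation}\label{F}
F(w,y)=-\sum_{n\geq1}\frac{1+n^\gamma}{n}\,(1-k(ny))\,b_n(w).
\end{equation}
It depends only on the odd part of $w$. When $y$ is small, the low frequencies contribute little to it. The next statement allows us to transfer a lower bound on $F$ from $y=1$ to small values of $y$.

\begin{proposition}\label{harnack}
There is $C_0=C_0(\gamma)$ such that for every solution $w\in C(\R;H^2)$ of \eqref{EW}, all $t_1<t_2$ and all $y_1,y_2\in(0,1]$,
$$
F(w(t_2),y_2)\geq F(w(t_1),y_1)-C_0\frac{(y_2^{1-\gamma}-y_1^{1-\gamma})^2}{t_2-t_1}-\int_{t_1}^{t_2}w(t,0)^2\,dt .
$$
\end{proposition}
\begin{proof}
Write the even part of $w^2$ as $\sum_{n\geq0}c_n\cos(nx)$. This series converges absolutely. Equation \eqref{EW} gives
\begin{equation}\label{bn}
(1+n^\gamma)\,\partial_tb_n=nc_n .
\end{equation}
We view $w$ as a periodic function on $\R$ and set $I(t,y)=\int_\R w(t,x)^2\phi_y(x)\,dx$. Then
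\begin{equation}\label{Ft}
\partial_tF=\sum_{n\geq1}c_n(k(ny)-1)=I(t,y)-w(t,0)^2 .
\end{equation}

Next we bound $\partial_yF=-\sum_{n\geq1}(1+n^\gamma)\,ny\,e^{-ny}\,b_n$. For $\alpha\in\{0,\gamma\}$, let
$$
K_\alpha(x)=\frac1\pi\int_0^\infty\xi^{1+\alpha}e^{-\xi}\sin(\xi x)\,d\xi=\frac{\Gamma(2+\alpha)}\pi\,{\rm Im}\,(1-ix)^{-2-\alpha}.
$$
We have $K_0=x\phi$ and $\gamma>1$, so both kernels are $O((1+|x|)^{-3})$. Hence $K_\alpha^2/\phi$ is integrable on $\R$. The kernels are odd, and $\int_\R K_\alpha(x)\sin(\xi x)\,dx=\xi^{1+\alpha}e^{-\xi}$ for $\xi\geq0$. It follows that
$$
\partial_yF=-\int_\R w(t,yx)\big(K_0(x)+y^{-\gamma}K_\gamma(x)\big)\,dx .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Fy}
|\partial_yF|\leq Cy^{-\gamma}I(t,y)^{1/2},\qquad 0<y\leq 1 .
\end{equation}

Let $y(t)$ be the path from $y_1$ to $y_2$ along which $y^{1-\gamma}$ is an affine function of $t$, and let $v$ be its slope. Then $|y'|=y^\gamma|v|/(\gamma-1)$. From \eqref{Ft} and \eqref{Fy} we get
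$$
\frac d{dt}F(w(t),y(t))\geq I-C|v|I^{1/2}-w(t,0)^2\geq-C_0v^2-w(t,0)^2 .
$$
It remains to integrate over $[t_1,t_2]$.
\end{proof}

For $M\geq1$, we split the sum \eqref{F} as $F_{\leq M}+F_{>M}$. The coefficient of $b_n$ is at most $2y^2n^{\gamma+1}$ in absolute value. For $\sigma>\gamma+\frac32$, this gives
\begin{equation}\label{split}
|F_{\leq M}(w,y)|\leq C_1y^2M^{\frac{\gamma+3}2}\|w\|_E,\qquad|F_{>M}(w,y)|\lesssim y^2M^{\gamma+\frac32-\sigma}\|w\|_\sigma .
\end{equation}
Similarly, $F_{>M}(\varphi_s,y)$ is a centered Gaussian variable and, since $2s>\gamma+3$,
\begin{equation}\label{variance}
\EE\,F_{>M}(\varphi_s,y)^2\lesssim y^4M^{\gamma+3-2s}.
\end{equation}

\section{Proof of Theorem~\ref{growth}}
Only the lower bound remains to be proved. The function $w(t)=\Phi(t)(u_0)+\frac12$ is odd, so $w(t,0)=0$. Its energy is a positive constant. In this section the constants depend on $u_0$. We distinguish two cases.

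\emph{Case 1: $F(w(t_0),1)=2\ell>0$ for some $t_0\geq0$.} For large $t$, define $y\leq1$ by $C_0y^{2-2\gamma}=\ell(t-t_0)$. Proposition~\ref{harnack} gives $F(w(t),y)\geq\ell$. Define $M$ by $C_1y^2M^{(\gamma+3)/2}\|w\|_E=\ell/2$. By \eqref{split}, we have $F_{>M}(w(t),y)\geq\ell/2$, and then
$$
\|w(t)\|_\sigma\gtrsim M^{\sigma-\frac\gamma2}\gtrsim t^{\frac{2\sigma-\gamma}{(\gamma-1)(\gamma+3)}} .
$$

\emph{Case 2: $F(w(t),1)\leq0$ for all $t\geq0$.} By \eqref{split}, $|F(w(0),y)|\lesssim y^2$. We apply Proposition~\ref{harnack} between $(0,y)$ and $(t,1)$, with $y=t^{-1/(2\gamma)}$ and $t\geq1$. This gives $F(w(t),1)\geq-Ct^{-1/\gamma}$. Since $I(t,1)\gtrsim\|w(t)\|_0^2$, it follows from \eqref{Ft} that
$$
\int_t^\infty\|w(t')\|_0^2\,dt'\lesssim t^{-1/\gamma}.
$$
In particular, $w$ tends to zero in $L^2$ along a sequence of times going to infinity. We integrate \eqref{bn} from $t$ to these times and use $|c_n|\leq2\|w\|_0^2$. We obtain $|b_n(w(t))|\lesssim n^{1-\gamma}t^{-1/\gamma}$. Thus, for every $M\geq1$,
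$$
E(w)\lesssim M^{3-\gamma}t^{-2/\gamma}+M^{\gamma-2\sigma}\|w(t)\|_\sigma^2 .
$$
The choice $M=c\,t^{2/(\gamma(3-\gamma))}$, with $c$ small, gives $\|w(t)\|_\sigma\gtrsim t^{\frac{2\sigma-\gamma}{\gamma(3-\gamma)}}$.

Both $(\gamma-1)(\gamma+3)$ and $\gamma(3-\gamma)$ are at most $5$, so \eqref{twosided} holds. The statement on $\nu_s$ follows because $\varphi_s\in H^\sigma$ almost surely when $\sigma<s+\frac{\gamma-1}2$. \qed

\section{A small ball bound}
We now show that the last term in Proposition~\ref{harnack} is harmless with a probability that is not too small. Let $e$ be the even part of $\varphi_s$. It contains the mode $g_0$.

\begin{proposition}\label{pin}
Let $0<\eta\leq1$. There is $C$ such that for every $T\geq1$ and every odd $v$ with $\|v\|_E\leq1$,
$$
\PP\Big(\|e\|_E\leq\eta,\ \int_0^T\big|\Psi(t)(v+e)(0)\big|^2dt\leq1\Big)\geq\exp(-CT^{5/2}).
$$
\end{proposition}
\begin{proof}
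Let $\mathcal G$ be the closed set of even functions which satisfy the two conditions. Let $d=\lceil LT^{3/2}\rceil$, where $L$ is a large constant, and let $t_j=jT/d$ for $1\leq j\leq d$. Take independent copies $e_0,\dots,e_d$ of $e$. For $\theta$ in the unit sphere $S^d\subset\R^{d+1}$, set $e_\theta=\sum_i\theta_ie_i$. For each fixed $\theta$, the function $e_\theta$ has the same law as $e$. If $|\cdot|$ is the normalized measure on $S^d$, the Fubini theorem gives
\begin{equation}\label{fubini}
\PP(e\in\mathcal G)=\EE\,\big|\{\theta\in S^d:e_\theta\in\mathcal G\}\big| .
\end{equation}
Consider the event where $\|e_i\|_E\leq\eta(d+1)^{-1/2}$ for all $i$. By Lemma~\ref{gauss}, its probability is at least $\exp(-Cd^{3/2})\geq\exp(-C'T^{9/4})$. On this event,
$$
\|e_\theta\|_E\leq\eta,\qquad\|e_\theta-e_{\theta'}\|_E\leq|\theta-\theta'| .
$$

Fix an outcome in this event and let $w_\theta(t)=\Psi(t)(v+e_\theta)$. The map $w(x)\mapsto-w(-x)$ sends $v+e_\theta$ to $v+e_{-\theta}$, and it commutes with $\Psi(t)$. Therefore the continuous map
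$$
S^d\ni\theta\longmapsto\big(w_\theta(t_1,0),\dots,w_\theta(t_d,0)\big)\in\R^d
$$
is odd. By the Borsuk--Ulam theorem, it vanishes at some point $\theta_*$.

Let $|\theta-\theta_*|\leq\varrho:=e^{-L'T}$, where $L'$ is large in terms of $L$. The second bound in \eqref{lip} gives $|w_\theta(t_j,0)|\leq T/d$ for all $j$. The first one then gives $|w_\theta(t,0)|\leq CT/d$ on $[0,T]$, with $C$ independent of $L$. Hence
$$
\int_0^Tw_\theta(t,0)^2dt\leq C^2T^3d^{-2}\leq1
$$
if $L$ is large, and so $e_\theta\in\mathcal G$. The sphere is covered by at most $(3/\varrho)^{d+1}$ caps of radius $\varrho$. Thus each such cap has measure at least $(\varrho/3)^{d+1}\geq\exp(-CT^{5/2})$. We conclude by \eqref{fubini}.
\end{proof}

\section{End of the proof of Theorem~\ref{sharp}}
Fix $\eta\in(0,\frac12]$ such that $\frac12+3\eta\leq\sqrt r$. Let $K\geq1$ be a constant to be chosen. For large $T$, define $N$ by
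$$
T=KN^{\frac32(\gamma-1)} .
$$
The constants below do not depend on $K$ or $T$. We start from the concentrated profile
$$
h(x)=-c_0N^{-\frac{\gamma+1}2}\sum_{N\leq n<2N}\sin(nx),
$$
where $c_0>0$ is so small that $\|h\|_E\leq\eta$. For suitable $c_1,C_2>0$, we have
$$
\|h-\tfrac12\|^2_{s+\gamma/2}\leq C_2N^{2s},\qquad F(h,1)\geq3\ell,\qquad\ell:=c_1N^{\frac{\gamma-1}2}.
$$

Let $A_0$ be the set of functions $g\in H^2$ whose odd and even parts $o$ and $e$ satisfy
$$
\|o\|_E\leq\eta,\quad F(o,1)\geq0,\quad\|e\|_E\leq\eta,\quad\int_0^T\big|\Psi(t)(h+g)(0)\big|^2dt\leq1 .
$$
Under $\bar\mu_s$, the parts $o$ and $e$ are independent. By symmetry and Lemma~\ref{gauss}, the first two conditions hold with a fixed positive probability. Proposition~\ref{pin} with $v=h+o$ gives $\bar\mu_s(A_0)\geq\exp(-CT^{5/2})$. The set $A=A_0+h-\frac12$ is contained in $\{E\leq r\}$. By Lemma~\ref{gauss},
\begin{equation}\label{A1}
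\bar\mu_s(A)\geq\exp(-C_2N^{2s}-CT^{5/2}).
\end{equation}

Define $y$ by $C_0y^{2-2\gamma}=\ell T$. For large $T$, we have $y\leq1$ and $\ell\geq1$. If $u\in A$, then Proposition~\ref{harnack} gives $F(\Phi(T)(u),y)\geq3\ell-\ell-1\geq\ell$. In other words,
$$
\Phi(T)(A)\subset B:=\{u\in H^2:E(u)\leq r,\ F(u,y)\geq\ell\}.
$$
Define $M$ by $C_1y^2M^{(\gamma+3)/2}\sqrt r=\ell/2$. Since $y^{-2}=cK^{1/(\gamma-1)}N^2$, we find that
$$
M=c'K^{\frac2{(\gamma-1)(\gamma+3)}}N .
$$
By \eqref{split}, $F_{>M}(u,y)\geq\ell/2$ on $B$. By \eqref{variance}, this Gaussian variable has variance $O(\ell^2M^{-2s})$. Hence
\begin{equation}\label{B1}
\bar\mu_s(B)\leq\exp(-cM^{2s}).
\end{equation}
We insert \eqref{A1} and \eqref{B1} in \eqref{dual} and obtain
$$
\log\|f_T\|_{L^p(\bar\mu_s^r)}\geq\Big(c\big(1-\tfrac1p\big)K^{\frac{4s}{(\gamma-1)(\gamma+3)}}-C_2\Big)N^{2s}-CT^{5/2}.
$$
We now fix $K$ such that the bracket is at least $1$. We have $N^{2s}=(T/K)^{4s/(3(\gamma-1))}$, and this exponent is larger than $4$. The lower bound of Theorem~\ref{sharp} follows. The upper bound is Proposition~\ref{upper}. \qed

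\section{A time periodic solution}
From now on $\gamma=2$. We use the fact that the linear frequencies of the modes $1$ and $3$, namely $\frac12$ and $\frac3{10}$, are commensurate.

\begin{proposition}\label{periodic}
Equation \eqref{BBM} has time periodic solutions $u_*$, with zero mean in $x$, for which $\sup_t\sum_ne^{|n|/3}|\hat u_*(t,n)|$ is arbitrarily small and whose time average is not constant in $x$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to two equations.} We look for $u_*$ in the form
$$
W=\sum_{(\alpha,\beta)\in\Z^2}c_{\alpha\beta}\,e^{i(\alpha\theta_1+\beta\theta_2)},\qquad\theta_1=x-\tfrac12(1+\lambda)t,\quad\theta_2=-3x+\tfrac3{10}(1+\lambda)t .
$$
Such a function has period $20\pi/(1+\lambda)$ in time. We work in the Banach algebra of series with real coefficients $c_{\alpha\beta}=c_{-\alpha,-\beta}$ and norm $\sum e^{|\alpha|+|\beta|}|c_{\alpha\beta}|$. With $n=\alpha-3\beta$ and $j=5\alpha-3\beta$, the equation becomes
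\begin{equation}\label{coef}
\big((1+\lambda)j(1+n^2)-10n\big)c_{\alpha\beta}=10n\,(W^2)_{\alpha\beta}.
\end{equation}
For $n=0$ we satisfy it by taking $c_{\alpha\beta}=0$. For $n\neq0$ and $\lambda=0$, the bracket can vanish only if $1+n^2$ divides $10$. This happens for $(n,j)=\pm(1,5)$, $\pm(2,4)$ and $\pm(3,3)$. The pairs $\pm(2,4)$ do not occur, because $j-n=4\alpha$. So the resonant indices are $(\pm1,0)$ and $(0,\pm1)$. For all other indices we write \eqref{coef} as
\begin{equation}\label{range}
c_{\alpha\beta}=\rho_{\alpha\beta}(\lambda)(W^2)_{\alpha\beta},\qquad\rho_{\alpha\beta}(\lambda)=\frac{10n}{(1+\lambda)j(1+n^2)-10n},
\end{equation}
with $\rho_{\alpha\beta}=0$ if $n=0$. The numbers $j(1+n^2)/(10n)$ form a set with no finite accumulation point. Hence the multiplier $\rho(\lambda)$ is bounded and analytic for small $\lambda$.

Set $c_{10}=\varepsilon_1$ and $c_{01}=\varepsilon_2$. By the implicit function theorem, \eqref{range} has a unique small solution $W$, and it is analytic in $(\varepsilon_1,\varepsilon_2,\lambda)$. Its Taylor series in $(\varepsilon_1,\varepsilon_2)$ is obtained by iteration. Each term is a multiple of a product of factors $\varepsilon_1e^{\pm i\theta_1}$ and $\varepsilon_2e^{\pm i\theta_2}$. Therefore $c_{\alpha\beta}$ and $(W^2)_{\alpha\beta}$ are equal to $\varepsilon_1^{|\alpha|}\varepsilon_2^{|\beta|}$ times analytic functions of $(\varepsilon_1^2,\varepsilon_2^2,\lambda)$.

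\emph{Step 2: the resonant equations.} These are $\lambda\varepsilon_1=(W^2)_{10}$ and $\lambda\varepsilon_2=(W^2)_{01}$. To leading order,
$$
c_{20}=\tfrac23\varepsilon_1^2,\qquad c_{02}=\tfrac{10}{27}\varepsilon_2^2,\qquad c_{11}=-\tfrac43\varepsilon_1\varepsilon_2,\qquad c_{1,-1}=\tfrac56\varepsilon_1\varepsilon_2 .
$$
After division by $\varepsilon_1$ and by $\varepsilon_2$, the two equations read
$$
\lambda=\tfrac43\varepsilon_1^2-\varepsilon_2^2+\cdots,\qquad\lambda=-\varepsilon_1^2+\tfrac{20}{27}\varepsilon_2^2+\cdots .
$$
The dots are of order at least two in $(\varepsilon_1^2,\varepsilon_2^2,\lambda)$. By the implicit function theorem, we can solve for $(\varepsilon_1^2,\lambda)$. We find $\varepsilon_1^2=\frac{47}{63}\varepsilon_2^2+O(\varepsilon_2^4)$ and $\lambda=O(\varepsilon_2^2)$. Thus every small $\varepsilon_2>0$ gives a real solution with $\varepsilon_1>0$.

\emph{Step 3: the time average.} The indices with $j=0$ are the multiples of $(3,5)$. So $c_{35}$ is the coefficient of $e^{-12ix}$ in the time average. For $\alpha,\beta\geq0$ we have $c_{\alpha\beta}=\varepsilon_1^\alpha\varepsilon_2^\beta(C_{\alpha\beta}+o(1))$ as $\varepsilon_2\to0$. Here $C_{00}=0$, $C_{10}=C_{01}=1$ and
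$$
C_{\alpha\beta}=\rho_{\alpha\beta}(0)\sum_{\alpha'=0}^{\alpha}\sum_{\beta'=0}^{\beta}C_{\alpha'\beta'}\,C_{\alpha-\alpha',\beta-\beta'}\qquad(\alpha+\beta\geq2).
$$
It suffices to show that $C_{35}\neq0$. The values of $\rho_{\alpha\beta}(0)$ are as follows.
$$
\begin{array}{c|cccccc}
 &\beta=0&1&2&3&4&5\\ \hline
\alpha=0& & &10/27&5/36&2/27&5/108\\
1& &-2/3&-25/12&4/9&55/372&14/183\\
2&2/3&-5/12&-10/27&-7/12&50/51&13/72\\
3&1/4&0&-1/4&-10/47&-15/56&-1
\end{array}
$$
The prime $61$ divides exactly one denominator, namely $183$. Let $\mathcal O$ be the ring of rational numbers whose denominator is prime to $61$. All the $C_{\alpha\beta}$ in this range belong to $\mathcal O$, except possibly $C_{15}$, $C_{25}$ and $C_{35}$. Modulo $61$, the recursion gives
$$
(C_{01},\dots,C_{05})\equiv(1,32,36,36,49),\qquad(C_{10},\dots,C_{14})\equiv(1,19,1,4,13),
$$
and then $2\sum_{i=1}^5C_{0i}C_{1,5-i}\equiv51$. Hence $C_{15}\notin\mathcal O$. Finally, $C_{25}\in\frac{13}{36}C_{15}+\mathcal O$ and $C_{20}=\frac23$, so that
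$$
C_{35}\in-2C_{25}-2C_{20}C_{15}+\mathcal O=-\tfrac{37}{18}C_{15}+\mathcal O .
$$
Therefore $C_{35}\notin\mathcal O$, and in particular $C_{35}\neq0$.
\end{proof}

\section{The flow near the periodic solution}
Given $r>0$, we fix $u_*$ as in Proposition~\ref{periodic}, with $E(u_*)<r$ and $|u_*|\leq\frac14$. Let $\tau$ be its period, let $a=1+2u_*$, and let $\bar a$ be the time average of $a$. Then $\bar a\geq\frac12$ and $\partial_x\bar a\not\equiv0$. The constants in this section depend only on $u_*$.

Let $X$ be the space of real $L^2$ functions with zero mean. The symbol of $J$ is square summable, so $\|J(fg)\|_0\lesssim\|f\|_0\|g\|_0$. Thus \eqref{BBM} is an ordinary differential equation in $X$ with a polynomial vector field, as in \cite{BT}. Let $U(t)$ be the propagator, from time $0$ to time $t$, of the linearized equation
$$
\partial_tv=J(av).
$$
We set $U=U(\tau)$, so that $U(t+j\tau)=U(t)U^j$.

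\subsection{A polynomial dichotomy}
We use the following theorem of Pontryagin, in its version for unitary operators (see \cite{IKL}). \emph{Let $q$ be a Hermitian form on a complex Hilbert space, given by a bounded invertible self-adjoint operator whose negative spectral subspace has finite dimension $d$. Then every bounded invertible operator which preserves $q$ has an invariant subspace of dimension $d$ on which $q\leq0$.}

\begin{lemma}\label{dichotomy}
There is a decomposition $X=X_0\oplus X_+$ into closed $U$-invariant subspaces such that $X_+$ is finite dimensional and consists of smooth functions. Moreover, there is $\kappa\geq1$ such that the associated projectors satisfy
$$
\|U^jP_0\|\leq C(1+j)^\kappa,\qquad\|U^{-j}P_+\|\leq C,\qquad j\geq0 .
$$
\end{lemma}
\begin{proof}
We have $U(t)-1=J\int_0^ta(t')U(t')dt'$. This operator gains one derivative in the Sobolev scale, so it is compact on $X$. Since $J$ is skew-adjoint, the bilinear form $(J^{-1}v,v')$ is conserved for pairs of smooth solutions with zero mean. Hence the quadratic form
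$$
q(v)=(J^{-1}(U-1)v,v)=\int_0^\tau(a(t)U(t)v,v)\,dt
$$
satisfies $q(Uv)=q(v)$. This holds first for smooth $v$, and then on $X$ by density. The form $q$ is the sum of the coercive form $\tau\int\bar av^2$ and of a compact form. We extend it to a Hermitian form on the complexification $X_{\mathbb C}$.

The kernel of $q$ is finite dimensional and invariant under $U$. Pontryagin's theorem applies on the quotient by this kernel, and gives an invariant nonpositive subspace of maximal dimension. Its $q$-orthogonal complement is invariant, and it is nonnegative by maximality. Lifting it to $X_{\mathbb C}$, we obtain a closed invariant subspace $Y$ of finite codimension on which $q\geq0$. On $Y$, the form $q$ is still coercive up to a compact form. So $Y_0=\{v\in Y:q(v)=0\}$ is a finite dimensional invariant subspace, and $q(v)$ is comparable to ${\rm dist}(v,Y_0)^2$ on $Y$.

Let $R_1$ and $R_2$ be the characteristic polynomials of $U$ on $Y_0$ and on $X_{\mathbb C}/Y$. Then $R_2(U)$ maps $X_{\mathbb C}$ into $Y$. The invariance of $q$ gives ${\rm dist}(U^jR_2(U)v,Y_0)\lesssim\|v\|_0$ for all $j\geq0$. Since $R_1(U)$ vanishes on $Y_0$, the polynomial $R=R_1R_2$ satisfies
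\begin{equation}\label{bounded}
\sup_{j\geq0}\|U^jR(U)\|<\infty .
\end{equation}

As $U-1$ is compact, the spectrum of $U$ outside the closed unit disc consists of eigenvalues of finite algebraic multiplicity. By \eqref{bounded}, they are roots of $R$, so there are finitely many of them. Let $P_+$ be the corresponding spectral projector, which is real, and let $P_0=1-P_+$. The bound on $U^{-j}P_+$ is clear. We have $X_+=(U-1)^lX_+\subset H^l$ for every $l$.

On the range of $P_0$, the factors $U-z$ of $R(U)$ with $|z|>1$ are invertible, so they can be removed from \eqref{bounded}. A factor with $|z|\leq1$ can be removed at the cost of one power of $1+j$, because
$$
U^j=z^j+\sum_{i<j}z^{j-1-i}U^i(U-z).
$$
This gives the bound on $U^jP_0$.
\end{proof}

\subsection{Refraction of a short wave}
\begin{lemma}\label{refraction}
There are $\delta,\eta,c_1\in(0,1)$ such that for all large $T$, with $N=\lceil(T/\delta)^{1/2}\rceil$,
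$$
\big\|(1-\pi_{(1+\eta)N})\,U(T)P_0(\cos Nx)\big\|_0\geq2c_1 .
$$
\end{lemma}
\begin{proof}
\emph{Step 1: a unitary model.} Let $m(k)=(k/(1+k^2))^{1/2}$ for $k\geq N/2$, and $m(k)=m(N/2)$ for $k<N/2$. We have $0<m\lesssim N^{-1/2}$, and the Lipschitz constant of $m$ is $O(N^{-3/2})$. We also write $m$ for the multiplier $m(D)$. Let $\psi$ be the complex valued solution of
$$
i\partial_t\psi=H(t)\psi,\qquad H(t)=m\,a(t)\,m,\qquad\psi(0)=e^{iNx}.
$$
The operator $H(t)$ is self-adjoint, so $\|\psi(t)\|_0=1$. For a smooth function $f$, viewed as a multiplication operator, we have the bounds
\begin{equation}\label{comm}
\|[m,f]\|\lesssim N^{-3/2}\sum_k|k||\hat f(k)|\lesssim N^{-3/2}\|f\|_2,\qquad\|[H,f]\|\lesssim N^{-2}\|f\|_2
\end{equation}
on $L^2$, where $\|f\|_2$ is the $H^2$ norm. In Steps 1 and 2 the constants do not depend on $\delta$, and $N$ is large in terms of $\delta$.

The Fourier coefficients of $a$ are summable with the weight $e^{|k|/3}$. So the operators $e^{\pm D/3}He^{\mp D/3}$ have norm $O(1/N)$. Since $T\leq\delta N^2$, this gives
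\begin{equation}\label{weight}
\|e^{\pm(D-N)/3}\psi(t)\|_0\leq e^{C\delta N},\qquad0\leq t\leq T .
\end{equation}
If $\delta$ is small, the part of $\psi(t)$ with frequencies outside $[N/2,2N]$ is therefore exponentially small in $N$.

Let $\xi$ be the random variable which takes the value $(k-N)/(\delta N)$ with probability $|\hat\psi(t,k)|^2$. By \eqref{weight} and the Jensen inequality, $\EE\,e^{2|\xi|/3}\leq C$. In particular,
\begin{equation}\label{moments}
\EE\,\xi^4\leq C,\qquad\|(D-N)\psi(t)\|_0\lesssim\delta N .
\end{equation}

\emph{Step 2: the frequency spreads.} Set $b(t)=\int_0^t\partial_xa(t')\,dt'$ and $Z(t)=D-N+N^{-1}b(t)$. Then $Z(0)\psi(0)=0$ and
$$
(i\partial_t-H)(Z\psi)=i\big(N^{-1}\partial_xa-m(\partial_xa)m\big)\psi+N^{-1}[b,H]\psi .
$$
We have $|m(k)^2-N^{-1}|\lesssim N^{-2}(1+|k-N|)$ and $\|b(t)\|_2\lesssim\delta N^2$. By \eqref{comm} and \eqref{moments}, the right-hand side is $O(\delta/N)$ in $L^2$. Hence $\|Z(T)\psi(T)\|_0\lesssim\delta^2N$. Since $b(T)=T\partial_x\bar a+O(1)$ and $T=\delta N^2(1+O(1/N))$, we obtain
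$$
\frac{D-N}{\delta N}\,\psi(T)=-(\partial_x\bar a)\,\psi(T)+O_{L^2}(\delta).
$$
By \eqref{comm}, $(f\psi(T),\psi(T))=\int f+O(\delta\|f\|_2)$ for every smooth $f$ independent of $t$. We take $f=\partial_x\bar a$ and $f=(\partial_x\bar a)^2$. At time $T$, this yields
$$
\EE\,\xi=O(\delta),\qquad\EE\,\xi^2=\int(\partial_x\bar a)^2+O(\delta).
$$
For small $\delta$, the H\"older inequality gives $\EE|\xi|\geq(\EE\,\xi^2)^{3/2}(\EE\,\xi^4)^{-1/2}\geq c_0$, with $c_0>0$ independent of $\delta$. We fix $\delta$ so small that $\EE\,\xi_+\geq c_0/4$. The Cauchy--Schwarz inequality then gives $\PP(\xi>c_0/8)\geq c>0$. Let $\eta=c_0\delta/8$. We have shown that, for large $N$,
\begin{equation}\label{mass}
\sum_{(1+\eta)N<k\leq2N}|\hat\psi(T,k)|^2\geq c/2 .
\end{equation}

\emph{Step 3: return to the linearized equation.} The function $v=m\psi/m(N)$ is bounded in $L^2$ and solves $\partial_tv=-im^2(av)$. The multipliers $-im^2$ and $J$ agree on the frequencies $k\geq N/2$. The bound \eqref{weight} holds, up to a constant, for $v$ and $av$. So their frequencies $k<N/2$ are exponentially small. Let $V={\rm Re}\,(v-\int v)$. It follows that
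$$
V(0)=\cos Nx,\qquad\|\partial_tV-J(aV)\|_0\lesssim e^{-cN}\quad\text{on }[0,T].
$$
Moreover, $m(k)\geq m(N)/2$ for $N\leq k\leq2N$. So \eqref{mass} gives $\|(1-\pi_{(1+\eta)N})V(T)\|_0\geq3c_1$ for some $c_1>0$.

Let $n=\lfloor T/\tau\rfloor$. We have $V((j+1)\tau)=UV(j\tau)+O(e^{-cN})$ for $j<n$. By Lemma~\ref{dichotomy},
$$
P_0V(n\tau)=U^nP_0V(0)+O(T^{\kappa+1}e^{-cN}).
$$
As $T\to\infty$, the functions $V(n\tau)$ tend weakly to zero. Since $P_+$ has finite rank, $P_+V(n\tau)\to0$. We apply $U(T-n\tau)$ and get $U(T)P_0V(0)=V(T)+o(1)$ in $L^2$. This proves the lemma.
\end{proof}

\subsection{Shadowing}
\begin{lemma}\label{shadow}
For large $T$, there is a continuous map $z$ from $\{v\in X_0:\|v\|_0\leq T^{-2\kappa-2}\}$ to $X_+$ such that, for all $v\in H^1$ in this ball,
$$
\|z(v)\|_0+\big\|\Phi(T)\big(u_*(0)+v+z(v)\big)-u_*(T)-U(T)v\big\|_0\lesssim T^{3\kappa+1}\|v\|_0^2 .
$$
\end{lemma}
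\begin{proof}
Near $u_*(0)$ in $X$, the time $\tau$ map sends $u_*(0)+v$ to $u_*(0)+Uv+\mathcal N(v)$. Here $\mathcal N(0)=0$ and
$$
\|\mathcal N(v)-\mathcal N(v')\|_0\lesssim(\|v\|_0+\|v'\|_0)\|v-v'\|_0 .
$$
Let $n=\lfloor T/\tau\rfloor$. We consider the Lyapunov--Perron system
$$
v_j=U^jv+\sum_{0\leq i<j}U^{j-1-i}P_0\mathcal N(v_i)-\sum_{j\leq i<n}U^{j-1-i}P_+\mathcal N(v_i),\qquad0\leq j\leq n .
$$
On the set $\{\max_j\|v_j\|_0\leq CT^\kappa\|v\|_0\}$, Lemma~\ref{dichotomy} shows that the two sums are $O(T^{3\kappa+1}\|v\|_0^2)$. Their Lipschitz constant is $O(T^{2\kappa+1}\|v\|_0)=O(1/T)$. So the system has a unique solution in this set, and it depends continuously on $v$. This solution satisfies $v_{j+1}=Uv_j+\mathcal N(v_j)$ and $P_0v_0=v$. We set $z(v)=P_+v_0$. The estimate then holds at time $n\tau$. The interval $[n\tau,T]$ has bounded length, and it adds an error $O(\|v_n\|_0^2)$.
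\end{proof}

\section{End of the proof of Theorem~\ref{zero}}
The numbers $\kappa$, $\delta$, $\eta$ and $c_1$ of Section~9 do not depend on $s$ or $p$. For large $T$, let $N$ be as in Lemma~\ref{refraction} and set
$$
N'=(1+\eta)N,\qquad\varepsilon=T^{-3\kappa-2},\qquad h=u_*(0)+\varepsilon\cos Nx .
$$

Let $g$ have law $\mu_s$. We write $g=g'+g''$, where $g''$ is the orthogonal projection of $g$ on $X_+$ for the scalar product of $H^{s+1}$. Since $X_+\subset C^\infty$, this projection extends continuously to $X$. The variables $g'$ and $g''$ are independent, and $g''$ is a nondegenerate Gaussian vector in $X_+$. The function
$$
v=P_0(\varepsilon\cos Nx+g)=P_0(\varepsilon\cos Nx+g')
$$
depends only on $g'$. For a large constant $L$, let $A_0$ be the set of $g$ such that
$$
\|g'\|_E\leq\varepsilon^2,\qquad\big\|g''+P_+(\varepsilon\cos Nx+g')-z(v)\big\|_E\leq e^{-LT}.
$$
The first condition implies that $\|v\|_0\lesssim\varepsilon$, so $z(v)$ is defined. Since $\|g'\|_E\leq C_s\|g\|_E$, Lemma~\ref{gauss} shows that this condition has probability at least $\exp(-C_s\varepsilon^{-2})$. Given $g'$, the second condition puts $g''$ in a ball of $X_+$ of radius $e^{-LT}$, whose center is $O(\varepsilon)$. This has probability at least $e^{-C_sT}$. Thus $\mu_s(A_0)\geq\exp(-C_s\varepsilon^{-2})$.

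Let $A=A_0+h$. Its elements are at distance $O(\varepsilon N)=o(1)$ from $u_*(0)$ in $H^1$. Hence $A\subset\{E\leq r\}$ for large $T$. We have $\|h\|_{s+1}^2\leq C_s+\varepsilon^2N^{2s+2}$, so Lemma~\ref{gauss} gives
\begin{equation}\label{A2}
\mu_s(A)\geq\exp\big(-\varepsilon^2N^{2s+2}-C_s\varepsilon^{-2}\big).
\end{equation}

Every $u\in A$ is at distance at most $e^{-LT}$ from $u_*(0)+v+z(v)$ in the energy norm. If $L$ is large, then \eqref{lip}, Lemma~\ref{shadow} and Lemma~\ref{dichotomy} give
$$
\Phi(T)(u)=u_*(T)+\varepsilon\,U(T)P_0(\cos Nx)+O_{L^2}(\varepsilon/T).
$$
The frequencies of $u_*(T)$ above $N'$ are exponentially small in $N$. By Lemma~\ref{refraction},
$$
\Phi(T)(A)\subset B:=\{u:\|(1-\pi_{N'})u\|_0\geq c_1\varepsilon\}.
$$
We next estimate the measure of $B$. We have
$$
\int\exp\Big(\tfrac14(N')^{2s+2}\|(1-\pi_{N'})u\|_0^2\Big)d\mu_s(u)=\prod_{n>N'}\Big(1-\tfrac12(N'/n)^{2s+2}\Big)^{-1}\leq e^{CN}.
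$$
By the Markov inequality,
\begin{equation}\label{B2}
\mu_s(B)\leq\exp\big(CN-\tfrac14c_1^2\varepsilon^2(N')^{2s+2}\big).
\end{equation}
From \eqref{dual}, \eqref{A2} and \eqref{B2}, we deduce that
$$
\log\|f_T\|_{L^p(\mu_s^r)}\geq\Big(\tfrac14c_1^2\big(1-\tfrac1p\big)(1+\eta)^{2s+2}-1\Big)\varepsilon^2N^{2s+2}-C_sT^{6\kappa+4}.
$$
Choose $s_0\geq12\kappa+8$ such that the bracket is at least $1$ for $s\geq s_0$. Since $N^2\geq T$, we have $\varepsilon^2N^{2s+2}\geq T^{s-6\kappa-3}$. The lower bound of Theorem~\ref{zero} follows, with $K_0=6\kappa+4$. The upper bound is Proposition~\ref{upper}. \qed

\section{Final remarks}
Theorems~\ref{sharp} and \ref{zero} are driven by rare events. They do not decide whether the Sobolev norms of $\mu_s$-almost every solution, or of $\bar\mu_s$-almost every solution, grow with an exponent independent of $s$. This question remains open. Theorem~\ref{growth} shows that a positive answer cannot follow from quasi-invariance and Proposition~\ref{upper} alone, since $\nu_s$ has both properties.

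For data with zero mean, we do not know the exact exponent, which lies between $s-K_0$ and $4s/3$. We also do not know whether $s_0$ can be taken independent of $p$. Our construction multiplies frequencies by a bounded factor only, so it leaves room for better $L^p$ bounds with $p-1$ exponentially small in $s$. Finally, Proposition~\ref{periodic} uses the arithmetic of the case $\gamma=2$. An extension of Theorem~\ref{zero} to other values of $\gamma$ along these lines would need another construction of periodic solutions with a nonconstant time average.

\end{document}
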